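\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype,lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\had}{had}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\triqed}{\hfill\ensuremath{\vartriangleleft}}
\newcommand{\cart}{\mathbin{\square}}

\title{\textbf{Hadwiger's Conjecture for graphs with no long holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{long hole} is an induced cycle of length at least 5. We show that every graph $G$ with no long hole has a $K_{\chi(G)}$ minor. The length 5 is best possible, since the recently discovered counterexamples to Hadwiger's Conjecture have no induced cycle of length at least 6. The proof folds a maximal 2-connected induced bipartite subgraph onto a single edge. This is not a minor operation, but we show that it creates neither a long hole nor a larger complete minor. Moreover, the branch sets of the minor can be chosen to be cliques, and to have size at most 2 if $G$ has no induced $\overline{C_6}$.
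\end{abstract}

\section{Introduction}
All graphs considered here are finite and simple. We write $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the chromatic, clique and independence numbers of a graph $G$, and $\overline{G}$ for its complement. A set of vertices is \textit{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets of vertices are \textit{adjacent} if some edge joins them, and \textit{anticomplete} otherwise. A \textit{$K_t$-model} in $G$ consists of $t$ disjoint, pairwise adjacent connected sets, called its \textit{branch sets}. The \textit{Hadwiger number} $\had(G)$ is the largest $t$ for which $G$ has a $K_t$-model, or equivalently a $K_t$ minor. A graph is \textit{$H$-free} if it has no induced copy of $H$, and we use the same term for sets of excluded graphs. A \textit{hole} is an induced cycle with at least four vertices, and it is \textit{long} if it has at least five. Other notation follows~\cite{Diestel}.

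The following conjecture has guided the study of graph minors and coloring since 1943.
\begin{conjecture}[Hadwiger~\cite{Hadwiger}]
Every graph $G$ satisfies $\had(G)\ge\chi(G)$.
\end{conjecture}
It was recently disproved by OpenAI~\cite{OpenAI}, although it is true up to a constant factor~\cite{NS}. This leaves the question of which classes of graphs satisfy it; see~\cite{CV} for a survey of the question for classes defined by excluded induced subgraphs. Our main result is the following.

\begin{theorem}\label{thm:main}
If $G$ has no long hole, then $\had(G)\ge\chi(G)$.
\end{theorem}

To see that Theorem~\ref{thm:main} is sharp, we recall the counterexamples, in the form quoted in~\cite{KWY}.

\begin{theorem}[{\cite[Corollary 1.2]{OpenAI}}]\label{thm:false}
There are arbitrarily large graphs $G$ with $\alpha(G)=2$ and $\chi(G)>\frac{75}{52}\had(G)-\frac{25}{26}$. In particular, Hadwiger's Conjecture fails for some graph with independence number 2.
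\end{theorem}

A graph with independence number 2 has no hole of length at least 6. Hence Theorems~\ref{thm:main} and~\ref{thm:false} determine exactly which bounds on the lengths of holes force Hadwiger's Conjecture to hold.

\begin{corollary}\label{cor:threshold}
Let $\ell\ge3$ be an integer. Hadwiger's Conjecture holds for all graphs with no hole of length greater than $\ell$ if and only if $\ell\le4$.
\end{corollary}

Similarly, the conjecture holds for $\{P_5,C_5\}$-free graphs by Theorem~\ref{thm:main}, and fails for $P_5$-free graphs by Theorem~\ref{thm:false}. Theorem~\ref{thm:false} is used only for such negative statements, and plays no part in the proofs below.

Our starting point is a paper of Carter and Yip~\cite{CY}, who proved Hadwiger's Conjecture for $\{\text{co-claw},\text{co-gem}\}$-free graphs and for $\{\text{fork},\text{antifork}\}$-free graphs. They asked whether a restriction on hole lengths is enough: does every graph $G$ with no odd hole of length at least 7 have a $K_{\chi(G)}$-model, with branch sets of size at most 2? Theorem~\ref{thm:false} gives a negative answer, even without the condition on the branch sets. Theorem~\ref{thm:main} shows that the model does exist when all long holes are excluded.

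We mention some other earlier results. Hadwiger's Conjecture is known for line graphs~\cite{RS}, quasi-line graphs~\cite{CF} and $2K_2$-free graphs~\cite{Micu}. Song and Thomas~\cite{SongThomas} proved it for graphs $G$ with $\alpha(G)\ge3$ that have no hole of length at most $2\alpha(G)-1$. The closest result to ours is due to Plummer, Stiebitz and Toft~\cite{PST}, who proved it for $C_5$-free graphs with $\alpha(G)\le2$. This is precisely the case $\alpha(G)\le2$ of Theorem~\ref{thm:main}.

The conjecture is trivial for perfect graphs, but graphs with no long holes can be far from perfect. For example, the $k$-fold lexicographic power of $\overline{C_7}$ has no long hole, clique number $3^k$ and chromatic number at least $(7/2)^k$; see Sivaraman~\cite{Sivaraman}. The same paper asks for a structural description of the class, and to our knowledge none has been found. Our proof needs no structure theorem, and does not use the Strong Perfect Graph Theorem.

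The main tool is an operation that we call folding. Let $W\subseteq V(G)$ induce a connected bipartite graph with at least one edge, and let $(I,J)$ be its bipartition. To \textit{fold} $W$ is to identify all vertices of $I$ into one vertex and all vertices of $J$ into another, discarding parallel edges. Since $I$ and $J$ are stable, every coloring of the resulting graph gives a coloring of $G$. The resulting graph need not be a minor of $G$. Nevertheless, for a suitable $W$ its complete minors can be transferred back to $G$.

\begin{theorem}\label{thm:fold}
Let $G$ be a graph with no long hole, and let $W\subseteq V(G)$ be maximal such that $G[W]$ is 2-connected and bipartite. Let $G^*$ be obtained from $G$ by folding $W$. Then $G^*$ has no long hole, and $\had(G^*)\le\had(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:fold}]
We use induction on $|V(G)|$. If $G$ has no hole, then it is chordal, and so $\chi(G)=\omega(G)\le\had(G)$. Otherwise $G$ has a hole of length 4, which is 2-connected and bipartite. Extend its vertex set to a set $W$ as in Theorem~\ref{thm:fold}. Then $G^*$ has no long hole and has fewer vertices than $G$, so
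\[ \chi(G)\le\chi(G^*)\le\had(G^*)\le\had(G).\qedhere \]
\end{proof}

Two earlier ideas lie behind folding. Coloring by repeatedly identifying non-adjacent vertices is familiar from the theory of perfect graphs, for instance from the work of Hayward, Ho\`ang and Maffray~\cite{HHM} on weakly chordal graphs. Obtaining two branch sets at the cost of two colors is the strategy of Micu~\cite{Micu}, and it also appears in~\cite{CY,SongTibbetts}. In those proofs the two branch sets are fixed in advance and dominate the graph to which induction is applied. Our set $W$ need not be dominating. We keep it in the graph as a single edge, and decide how to divide it into two branch sets only after a model in $G^*$ has been found.

We can also control the branch sets. Following~\cite{CY}, let $\had_m(G)$ be the largest $t$ for which $G$ has a $K_t$-model with no branch set of size greater than $m$. The graph $K_k\cart K_2$ consists of two disjoint $k$-vertex cliques joined by a perfect matching.

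\begin{theorem}\label{thm:strong}
If $G$ has no long hole, then $G$ has a $K_{\chi(G)}$-model in which every branch set is a clique. If in addition $G$ is $(K_{m+1}\cart K_2)$-free for some $m\ge1$, then $\had_m(G)=\had(G)\ge\chi(G)$.
\end{theorem}

Carter and Yip~\cite[Problem 4.2]{CY} asked which hereditary classes satisfy $\had_2(G)\ge\chi(G)$. Since $K_3\cart K_2\cong\overline{C_6}$, we obtain a new such class.

\begin{corollary}\label{cor:small}
If $G$ is $\overline{C_6}$-free and has no long hole, then $\had_2(G)\ge\chi(G)$.
\end{corollary}

\noindent\textbf{Outline of the paper.} Section~\ref{sec:fold} proves Theorem~\ref{thm:fold}, and so completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:strong} derives Theorem~\ref{thm:strong} by examining a smallest model. Section~\ref{sec:op} gives an algorithmic consequence and two open problems.

\section{Proof of Theorem~\ref{thm:fold}}\label{sec:fold}
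Throughout this section, $G$ is a graph with no long hole. For $X\subseteq V(G)$, a \textit{neighbor} of $X$ is a vertex outside $X$ that is adjacent to some vertex of $X$, and $N(X)$ denotes the set of neighbors of $X$ in $G$. We begin with four lemmas. The first is the form in which we usually apply the hypothesis on $G$.

\begin{lemma}\label{lem:common}
Let $A$ and $B$ be anticomplete connected sets, and let $u,v\in N(A)\cap N(B)$ be distinct and non-adjacent. Then $u$ and $v$ have a common neighbor in $A$.
\end{lemma}
\begin{proof}
Take an induced path from $u$ to $v$ with interior in $A$, and another with interior in $B$. Each has at least two edges, and their union is a hole. This hole has length 4, so each path has exactly two edges.
\end{proof}

A \textit{bramble} is a family of connected sets, every two of which intersect or are adjacent. Thus the union of any two members is connected. A set $X$ \textit{covers} a bramble $\Bb$ if every member of $\Bb$ is disjoint from $X$ and has a neighbor in $X$. The next lemma is in the spirit of the theorem of Bacs\'o and Tuza~\cite{BT} on dominating cliques.

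\begin{lemma}\label{lem:clique}
Every connected set that covers a bramble $\Bb$ contains a non-empty clique that covers $\Bb$.
\end{lemma}
\begin{proof}
Delete vertices from the set one at a time, keeping it connected and covering $\Bb$, for as long as possible. Let $X$ be the resulting set, and suppose that $X$ is not a clique. Choose $u,v\in X$ at maximum distance in $G[X]$. Then $u$ and $v$ are non-adjacent, and both $X\setminus\{u\}$ and $X\setminus\{v\}$ are connected. Neither of these sets covers $\Bb$, so there are $B_u,B_v\in\Bb$ with $N(B_u)\cap X=\{u\}$ and $N(B_v)\cap X=\{v\}$. The interior of a path from $u$ to $v$ in $G[X]$ is anticomplete to the connected set $B_u\cup B_v$. By Lemma~\ref{lem:common}, $u$ and $v$ have a common neighbor in $B_u\cup B_v$. This is impossible, since $u$ has no neighbor in $B_v$ and $v$ has no neighbor in $B_u$.
\end{proof}

The following lemma is the heart of the proof. When $W$ is a 4-hole and the members of $\Bb$ are single vertices, it amounts to an argument used by Song and Tibbetts~\cite[Claim 2]{SongTibbetts}.

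\begin{lemma}\label{lem:split}
Let $W\subseteq V(G)$ induce a 2-connected triangle-free graph. Let $\Bb$ be a bramble in $G\setminus W$ such that every member of $\Bb$ has at least two neighbors in $W$. Then $W$ can be partitioned into two connected sets that both cover $\Bb$.
\end{lemma}
\begin{proof}
It suffices to find two disjoint connected subsets of $W$ that cover $\Bb$. Indeed, since $W$ is connected, they can then be grown one vertex at a time into a partition of $W$.

If $W\subseteq N(B)$ for all $B\in\Bb$, then any two distinct singletons will do. Otherwise, choose $B_0\in\Bb$ and a connected set $D\subseteq W\setminus N(B_0)$ so that $|D|$ is maximum over all choices of both $B_0$ and $D$. Let $T=N(D)\cap W$. By the maximality of $D$, we have $T\subseteq N(B_0)$. Also $|T|\ge2$: otherwise $T$ would separate $D$ from the non-empty set $(N(B_0)\cap W)\setminus T$ in the 2-connected graph $G[W]$. For $s\in T$, let $X_s$ consist of $s$ and its neighbors in $D$. This set is connected.

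\begin{claim}\label{claim:star}
For each $s\in T$, the set $X_s$ covers $\Bb$.
\end{claim}
Let $B\in\Bb$. We may assume that $s\notin N(B)$. The set $D\cup\{s\}$ is connected and larger than $D$, so it meets $N(B)$. Let $P$ be a shortest path in $G[D\cup\{s\}]$ from $s$ to $N(B)$, and let $u\in D\cap N(B)$ be its other end. Suppose that $s$ and $u$ are non-adjacent. The interior of $P$ lies in $D\setminus N(B)$, so it is anticomplete to the connected set $B\cup B_0$. Since $s\in N(B_0)$ and $u\in N(B)$, Lemma~\ref{lem:common} gives a common neighbor of $s$ and $u$ in $B\cup B_0$. But $s$ has no neighbor in $B$, and $u$ has no neighbor in $B_0$. This contradiction shows that $s$ and $u$ are adjacent, so $u\in X_s$. \triqed\bigskip

If $T$ contains adjacent vertices $s$ and $s'$, then $X_s$ and $X_{s'}$ are disjoint, because $G[W]$ is triangle-free, and we are done. So we may assume that $T$ contains distinct non-adjacent vertices $s$ and $s'$.

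By Claim~\ref{claim:star} and Lemma~\ref{lem:clique}, some clique contained in $X_s$ covers $\Bb$. The neighbors of $s$ in $D$ form a non-empty stable set, so there is a neighbor $z\in D$ of $s$ such that $\{s,z\}$ covers $\Bb$. Likewise there is a neighbor $z'\in D$ of $s'$ such that $\{s',z'\}$ covers $\Bb$. If $z\ne z'$, these two sets are disjoint, and we are done.

Finally, suppose that $z=z'$. The set $W\setminus\{z\}$ is connected, and it covers $\Bb$ because every member of $\Bb$ has at least two neighbors in $W$. By Lemma~\ref{lem:clique}, it contains a non-empty clique $K$ that covers $\Bb$. Since $s$ and $s'$ are non-adjacent, $K$ omits one of them. Hence $K$ is disjoint from $\{s,z\}$ or from $\{s',z\}$, as required.
\end{proof}

We also need a variant for a connected set that has at most one neighbor in $W$.

\begin{lemma}\label{lem:piece}
Let $W\subseteq V(G)$ induce a 2-connected triangle-free graph. Let $L\subseteq V(G)\setminus W$ be a connected set with at most one neighbor in $W$, and let $S=N(L)\setminus W$. Suppose that every vertex of $S$ has at least two neighbors in $W$. Then $W$ can be partitioned into connected sets $X$ and $Y$ such that every vertex of $S$ has a neighbor in $X$ and a neighbor in $Y$.
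\end{lemma}
\begin{proof}
Consider the bramble $\Bb=\{L\cup\{s\}:s\in S\}$. If $L$ has no neighbor in $W$, then the result follows by applying Lemma~\ref{lem:split} to $\Bb$. So let $w$ be the unique neighbor of $L$ in $W$.

The set $W\setminus\{w\}$ is connected and covers $\Bb$. By Lemma~\ref{lem:clique}, it contains a non-empty clique $X$ that covers $\Bb$. Since $L$ has no neighbor in $X$, every vertex of $S$ has one. Let $Y$ consist of $w$ and its neighbors in $W\setminus X$. Then $Y$ is connected and disjoint from $X$.

We show that each $s\in S$ has a neighbor in $Y$. We may assume that $s$ and $w$ are non-adjacent. Let $W'$ be obtained from $W$ by deleting the neighbors of $w$ that lie in $X$. Since $G[W]$ is triangle-free, at most one vertex is deleted. Thus $W'$ is connected, and contains both $w$ and a neighbor of $s$. Let $P$ be a path from $s$ to $w$ with interior in $W'\setminus\{w\}$. This interior is anticomplete to $L$, and $s,w\in N(L)$. By Lemma~\ref{lem:common}, some interior vertex of $P$ is adjacent to both $s$ and $w$. By the definition of $W'$, this vertex lies in $Y$.

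As before, $X$ and $Y$ can now be grown into a partition of $W$ into two connected sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
\setcounter{claim}{0}
\renewcommand{\theclaim}{\Alph{claim}}
Let $(I,J)$ be the bipartition of $G[W]$, and let $a$ and $b$ be the vertices of $G^*$ obtained from $I$ and $J$ respectively. Thus $a$ and $b$ are adjacent, and $G^*\setminus\{a,b\}=G\setminus W$. Let $Z$ be the set of vertices in $V(G)\setminus W$ with at least two neighbors in $W$. A \textit{piece} is the vertex set of a component of $G\setminus(W\cup Z)$. The maximality of $W$ is used only in the first two claims.

\begin{claim}\label{claim:Z}
Every vertex of $Z$ is adjacent in $G^*$ to both $a$ and $b$.
\end{claim}
If the neighbors in $W$ of some $z\in Z$ all lie in $I$, or all lie in $J$, then $G[W\cup\{z\}]$ is 2-connected and bipartite. This contradicts the maximality of $W$. \triqed

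\begin{claim}\label{claim:piece}
Every piece has at most one neighbor in $W$.
\end{claim}
Suppose that a piece $L$ has two neighbors in $W$. Choose a path $P=p_1\cdots p_k$ in $G[L]$, with $k$ minimum, such that $p_1$ is adjacent to some $w\in W$ and $p_k$ is adjacent to some $w'\in W\setminus\{w\}$. Each vertex of $L$ has at most one neighbor in $W$, so $k\ge2$. By minimality, $P$ is induced. Also, no interior vertex of $P$ has a neighbor in $W$, since that neighbor would differ from $w$ or from $w'$ and would give a shorter path. Therefore $G[W\cup V(P)]$ is obtained from $G[W]$ by adding a path with at least three edges between $w$ and $w'$, and so it is 2-connected and triangle-free. It is also bipartite, since a shortest odd cycle in it would be a long hole. This contradicts the maximality of $W$. \triqed

\begin{claim}\label{claim:holes}
$G^*$ has no long hole.
\end{claim}
Suppose that $C$ is a long hole of $G^*$. Then $C$ contains $a$ or $b$. If it contains both, then they are consecutive on $C$, and $C$ avoids $Z$ by Claim~\ref{claim:Z}. The path $C\setminus\{a,b\}$ then lies in a single piece, and has a neighbor in $I$ and a neighbor in $J$. This contradicts Claim~\ref{claim:piece}.

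By symmetry, we may therefore assume that $C=ap_1\cdots p_ka$, where $k\ge4$ and $b\notin V(C)$. Let $Q=\{p_2,\dots,p_{k-1}\}$. No vertex of $Q$ is adjacent to $a$, so $Q$ avoids $Z$ and lies in a single piece. Thus $Q$ has at most one neighbor in $W$, and has none in $I$. Since $G[W]$ is 2-connected, the set $W'=W\setminus N(Q)$ is connected. It contains $I$ and is anticomplete to $Q$. The non-adjacent vertices $p_1$ and $p_k$ both lie in $N(Q)\cap N(W')$, so by Lemma~\ref{lem:common} they have a common neighbor in $Q$. This is impossible, because $C$ is induced and $k\ge4$. \triqed\bigskip

It remains to show that $\had(G^*)\le\had(G)$. Let $M$ be a $K_t$-model in $G^*$; we construct a $K_t$-model in $G$. If no branch set meets $\{a,b\}$, then $M$ is already a model in $G$. If exactly one branch set $A$ meets $\{a,b\}$, then we replace it by $(A\setminus\{a,b\})\cup W$. So we may assume that $a\in A$ and $b\in B$ for distinct $A,B\in M$. Let $\Bb=M\setminus\{A,B\}$, which is a bramble in $G\setminus W$.

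Suppose first that every member of $\Bb$ meets $Z$. Then every member has at least two neighbors in $W$. By Lemma~\ref{lem:split}, $W$ has a partition into connected sets $X$ and $Y$ that both cover $\Bb$. The sets $X$ and $Y$ are adjacent because $W$ is connected, so $\Bb\cup\{X,Y\}$ is a $K_t$-model in $G$.

We may now assume that some $B_0\in\Bb$ avoids $Z$, and hence lies in a piece $L$. Let $S=N(L)\setminus W$, so that $S\subseteq Z$. By Claim~\ref{claim:piece} and the symmetry between $I$ and $J$, we may assume that $L$ has no neighbor in $I$. Thus
\begin{equation}\label{eq:boundary}
\text{every neighbor of $L$ in $G^*$ belongs to $S\cup\{b\}$.}
\end{equation}
By Lemma~\ref{lem:piece}, $W$ has a partition into connected sets $X$ and $Y$ such that every vertex of $S$ has a neighbor in each. Since $L$ has at most one neighbor in $W$, we may name these sets so that $N(L)\cap W\subseteq Y$. Then
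\begin{equation}\label{eq:b}
\text{every vertex of $L$ that is adjacent to $b$ in $G^*$ has a neighbor in $Y$ in $G$.}
\end{equation}
Define
\[ A'=X\cup\bigl(A\cap(L\cup S)\bigr)\qquad\text{and}\qquad B'=Y\cup\bigl(B\cap(L\cup S)\bigr). \]
These sets are disjoint from each other and from every member of $\Bb$. They are adjacent, since $X$ and $Y$ are.

\begin{claim}\label{claim:connected}
$A'$ and $B'$ are connected in $G$.
\end{claim}
The set $X$ is connected, and every vertex of $A\cap S$ has a neighbor in $X$. Given $v\in A\cap L$, follow a path in $G^*[A]$ from $v$ to $a$ until it first leaves $L$. By~\eqref{eq:boundary}, and since $b\notin A$, it arrives at a vertex of $A\cap S$. So $A'$ is connected.

Similarly, $Y$ is connected and every vertex of $B\cap S$ has a neighbor in $Y$. Given $v\in B\cap L$, follow a path in $G^*[B]$ from $v$ to $b$ until it first leaves $L$. It arrives at a vertex of $B\cap S$ or at $b$. In the latter case the preceding vertex has a neighbor in $Y$, by~\eqref{eq:b}. So $B'$ is connected. \triqed

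\begin{claim}\label{claim:adjacent}
Every member of $\Bb$ is adjacent in $G$ to both $A'$ and $B'$.
\end{claim}
Let $F\in\Bb$. If $F$ meets $S$, then it is adjacent to both $X$ and $Y$, so assume that $F\cap S=\varnothing$. Since $F$ is equal or adjacent to $B_0$, it meets $L$. Since $F$ is connected and avoids $S\cup W$, it follows that $F\subseteq L$. In $G^*$, the set $F$ has a neighbor in $A$ and a neighbor in $B$. By~\eqref{eq:boundary}, the first lies in $A\cap(L\cup S)\subseteq A'$. The second lies in $B\cap(L\cup S)\subseteq B'$ or equals $b$. If it equals $b$, then $F$ has a neighbor in $Y\subseteq B'$ by~\eqref{eq:b}. \triqed\bigskip

By Claims~\ref{claim:connected} and~\ref{claim:adjacent}, $\Bb\cup\{A',B'\}$ is a $K_t$-model in $G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}
Theorem~\ref{thm:strong} follows from Theorem~\ref{thm:main} and the next proposition, applied with $t=\had(G)$.

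\begin{proposition}\label{prop:minimal}
Let $G$ be a graph with no long hole, and let $M$ be a $K_t$-model in $G$ that uses as few vertices as possible. Then:
\begin{enumerate}[label=(\roman*)]
    \item every branch set of $M$ is a clique, and
    \item if some branch set has size $k\ge2$, then $G$ contains an induced $K_k\cart K_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each branch set covers the bramble formed by the other branch sets, so (i) follows from Lemma~\ref{lem:clique} and the minimality of $M$.

For (ii), let $A=\{a_1,\dots,a_k\}$ be a branch set. By (i), each set $A\setminus\{a_i\}$ is connected. By minimality, for each $i$ there is therefore a branch set $B_i\ne A$ whose only neighbor in $A$ is $a_i$. Let $Q_i$ be the set of neighbors of $a_i$ in $B_i$. The sets $Q_1,\dots,Q_k$ are disjoint non-empty cliques. They are also pairwise adjacent. Indeed, a shortest path from $Q_i$ to $Q_j$ in $G[B_i\cup B_j]$ forms a hole together with $a_i$ and $a_j$, and so has exactly one edge.

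Choose $q_1\in Q_1$ with neighbors in as many of $Q_2,\dots,Q_k$ as possible. Suppose that $q_1$ has no neighbor in $Q_j$ for some $j\ge2$. Choose adjacent vertices $q\in Q_1$ and $y\in Q_j$. By the choice of $q_1$, there is an index $i\notin\{1,j\}$ such that $q_1$ has a neighbor $x\in Q_i$ while $q$ has no neighbor in $Q_i$. If $x$ and $y$ are adjacent, then $a_1q_1xya_ja_1$ is a hole of length 5. Otherwise $a_ixq_1qya_ja_i$ is a hole of length 6. Both cases are impossible.

Thus $q_1$ has a neighbor $q_i\in Q_i$ for every $i\ge2$. For $2\le i<j\le k$, the vertices $q_i$ and $q_j$ are adjacent, since otherwise $a_iq_iq_1q_ja_ja_i$ is a hole of length 5. Therefore $\{a_1,\dots,a_k,q_1,\dots,q_k\}$ induces $K_k\cart K_2$.
\end{proof}

\section{Further results and open problems}\label{sec:op}
Computing the chromatic number of a graph with no long hole is NP-hard, since it is already NP-hard for $\{2K_2,C_5\}$-free graphs~\cite{KKTW}. However, our proof efficiently finds a coloring together with a complete minor of the same order.

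\begin{proposition}\label{prop:algorithm}
There is a polynomial-time algorithm that, given a graph $G$ with no long hole, returns an integer $k$, a proper $k$-coloring of $G$, and a $K_k$-model in $G$.
\end{proposition}
\begin{proof}
If $G$ has no 4-hole, then it is chordal, and an optimal coloring and a clique of the same size can be found in polynomial time~\cite{Gavril}. Otherwise, let $W$ be the vertex set of a 4-hole. While the conclusion of Claim~\ref{claim:Z} or Claim~\ref{claim:piece} fails, enlarge $W$ by the vertex or path described in the proof of that claim. Once both conclusions hold, the rest of the proof of Theorem~\ref{thm:fold} applies to $W$. Fold $W$ and run the algorithm on the smaller graph $G^*$. The coloring of $G^*$ gives a coloring of $G$. The model is transferred to $G$ as in Section~\ref{sec:fold}, which requires only finding components and greedily deleting vertices.
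\end{proof}

We finish with two problems. We have not been able to remove the hypothesis on $\overline{C_6}$ from Corollary~\ref{cor:small}. The difficulty is that transferring a model from $G^*$ to $G$ may enlarge a branch set.

\begin{problem}
Does every graph $G$ with no long hole satisfy $\had_2(G)\ge\chi(G)$?
\end{problem}

By Corollary~\ref{cor:threshold}, Theorem~\ref{thm:main} does not extend to graphs with holes of length 5. It may still be possible to allow longer even holes.

\begin{problem}
Does Hadwiger's Conjecture hold for graphs with no odd hole?
\end{problem}

A positive answer would need a further idea, because Theorem~\ref{thm:fold} fails for this class. Take a 4-cycle $w_1w_2w_3w_4w_1$, and for $i\in\{1,2,3\}$ add a vertex $u_i$ adjacent to $w_i$ and $w_{i+1}$. Then add the edge $u_1u_3$ and a vertex adjacent to $u_1$, $u_2$ and $u_3$. This graph is planar, and all of its holes have length 4 or 6. The set $\{w_1,w_2,w_3,w_4\}$ is maximal subject to inducing a 2-connected bipartite graph, but folding it creates a $K_5$ minor.

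\end{document}
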